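\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\sepa}{\mathsf{sep}\textnormal{-}\alpha}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\tO}{\widetilde O}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\title{Sharp exponents for clique-dependent separators\\ and tree-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
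Munaro (arXiv 2026) proved that a hereditary graph class has strongly sublinear tree-independence number if and only if each of its subclasses of bounded clique number has strongly sublinear separators. We show that the $K_4$-free members alone decide this, and we give sharp bounds on the exponents. If $q\ge3$ and the members of clique number at most $q$ have separators of size $O(n^{1-1/D})$, then the whole class has tree-independence number $\tO(n^{1-1/D^*})$, where $D^*=D+1/(q-1)$. The value of $D^*$ is best possible for all $q\ge3$ and $D\ge2$, and no such statement holds for $q=2$. Consequently, the separator, treewidth and tree-independence conditions in Munaro's theorem all hold with the same exponent, up to an unavoidable $o(1)$. We also determine the worst-case loss in passing from these conditions to clique-based separators.
\end{abstract}

\section{Introduction}

The treewidth $\tw(G)$ charges a bag of a tree decomposition its number of vertices. The tree-independence number $\tin(G)$, due to Yolov~\cite{Yol} and to Dallard, Milani\v c and \v Storgel~\cite{DMS}, charges it only its independence number. Both parameters support dynamic programming. When they grow like a power of the number $n$ of vertices, that power appears in the exponent of the running time~\cite{LPR}.

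How much do the graphs of small clique number in a hereditary class say about the tree-independence number of the whole class? Chudnovsky and Trotignon~\cite{CT} showed that bounded treewidth for every fixed clique number does not force bounded tree-independence number. Chudnovsky, E~S and Lokshtanov~\cite{CESL} proved a positive result for polylogarithmic bounds, and Munaro~\cite{Mun} proved one for strongly sublinear bounds, that is, bounds of the form $O(n^{1-\varepsilon})$.

We need some definitions. A \emph{balanced separator} of an $n$-vertex graph $G$ is a set $S$ such that no component of $G-S$ has more than $2n/3$ vertices. We write $\sep(G)$ and $\sepa(G)$ for the least size and the least independence number of such a set. A \emph{clique-based separator} is a partition of a balanced separator into cliques. Its \emph{size} is the number of cliques, and its \emph{weight} is the sum of $\log(|K|+1)$ over its cliques $K$. The \emph{slice} $\C_{\le q}$ of a class $\C$ consists of its members with $\omega(G)\le q$.

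By \cite[Theorem~1.1]{Mun}, the following are equivalent for a hereditary class:
\begin{itemize}[itemsep=0pt]
\item every slice has strongly sublinear separators (or strongly sublinear treewidth, or polynomial expansion);
\item $\sep(G)=O(\omega(G)^s n^{1-\beta})$ for some constants $s$ and $\beta>0$;
\item there are clique-based separators of strongly sublinear size (or weight);
\item $\tin$ (or $\sepa$) is strongly sublinear.
\end{itemize}
The proof loses much of the exponent. It is convenient to write exponents as $1-1/D$, as for the $D$-dimensional grid. If $\C_{\le6}$ has separators of size $O(n^{1-1/D})$ and the degeneracy is $O(\omega^\sigma)$, the argument of~\cite{Mun} bounds $\tin$ with $D$ replaced by any number above $(2D+2)(12\sigma+1)$. The second factor can be removed using~\cite{CESL}, which leaves $2D+2$. Our main theorem gives $D+1/5$, with no assumption on the other slices. Here $\tO$ hides a factor polylogarithmic in $n$.

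\begin{theorem}\label{main}
Let $q\ge3$ be an integer, let $D\ge1$ be real, and set
\[D^*:=D+\frac1{q-1}.\]
Let $\C$ be a hereditary class such that $\C_{\le q}$ has balanced separators of size $O(n^{1-1/D})$. Then $\chi(G)=O(\omega(G)^s)$ on $\C$ for some real $s\ge1$. For every such $s$ and every $n$-vertex $G\in\C$:
\begin{enumerate}
\item $\sepa(G)\le\tin(G)=\tO\bigl(\alpha(G)^{1-1/D^*}\bigr)$;
\item $\tw(G)=\tO\bigl(\chi(G)^{1/D^*}n^{1-1/D^*}\bigr)=\tO\bigl(\omega(G)^{s/D^*}n^{1-1/D^*}\bigr)$;
\item $G$ has a clique-based separator of size and weight $\tO\bigl(n^{1-1/(D^*+s-1)}\bigr)$.
\end{enumerate}
\end{theorem}

In particular, Munaro's conditions hold if and only if the $K_4$-free members of the class have strongly sublinear separators. The triangle-free members do not suffice: if every vertex of a cubic expander is replaced by a triangle, the treewidth is linear, but all triangle-free induced subgraphs have maximum degree at most two.

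Our second theorem shows that the term $1/(q-1)$ is the right one.

\begin{theorem}\label{lower}
Let $q\ge3$ and $D>1$, and set
\[\kappa:=\max\Bigl\{1,\frac1{D-1}\Bigr\},\qquad D_*:=D+\frac1{q-2+\kappa}.\]
There is a hereditary class $\C$ of bounded degeneracy and clique number at most $q+1$ such that $\C_{\le q}$ has balanced separators of size $O(n^{1-1/D})$, while $\C$ contains arbitrarily large graphs with $\sep(G)=\Omega(n^{1-1/D_*})$.
\end{theorem}

For $D\ge2$ we have $D_*=D^*$. As the class has bounded chromatic number, all three bounds of Theorem~\ref{main}, with $s=1$, are then attained up to polylogarithmic factors. For example, separators of size $O(\sqrt n)$ for the $K_4$-free members force $\tin=\tO(n^{3/5})$, and $3/5$ cannot be lowered. For fixed $D\in(1,2)$ the two theorems do not match exactly, but they show that the worst-case increase in $D$ is $1/q+O(1/q^2)$.

Letting $q$ grow, we obtain a form of the equivalence theorem that preserves the exponent. A bound $n^{\gamma+o(1)}$ means $O(n^{\gamma+\varepsilon})$ for every $\varepsilon>0$.

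\begin{corollary}\label{equiv}
For a hereditary class $\C$ and $0\le\gamma<1$, the following are equivalent.
\begin{enumerate}
\item $\sep(G)\le n^{\gamma+o(1)}$ on each slice of $\C$;
\item $\tw(G)\le n^{\gamma+o(1)}$ on each slice of $\C$;
\item $\sep(G)\le\omega(G)^s n^{\gamma+o(1)}$ on $\C$, for some constant $s$;
\item $\tin(G)\le n^{\gamma+o(1)}$ on $\C$;
\item $\sepa(G)\le n^{\gamma+o(1)}$ on $\C$.
\end{enumerate}
If these hold with $\gamma=1-1/D$, and $\chi=O(\omega^s)$ on $\C$ with $s\ge1$, then $\C$ has clique-based separators of size and weight $n^{1-1/(D+s-1)+o(1)}$.
\end{corollary}

The last exponent is best possible (Proposition~\ref{cliquelower}), and the $o(1)$ in (iv) cannot be avoided (Remark~\ref{slow}). The implication (iii)$\Rightarrow$(iv) already follows from the reduction to polylogarithmic clique number in~\cite{CESL}, which was used in this way for induced-minor-closed classes in~\cite{CCEL}. What is new here is the passage to a fixed clique number, and its exact cost.

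\subsection{Overview of the proofs}

By linear programming duality, a graph with no good tree decomposition carries a \emph{routing}: a random path with independent ends that is spread thinly over the graph. Suppose the routing has room for $k$ paths of expected length $\ell$. We embed a cubic expander using only about $k/\ell^{1/(q-1)}$ of them. Few cliques then meet $q$ independent paths, and we destroy those that do. These steps, in Section~\ref{sec:routing}, adapt ideas from \cite{CESL,Mun}.

A copy of $K_{q+1}$ may, however, be covered by only $\lceil(q+1)/2\rceil$ paths. Such copies can be far too numerous to delete one by one, and removing them is the main difficulty. Apart from some exceptions at branch vertices, each contains two disjoint path edges. In Section~\ref{sec:clean} we destroy all these cliques at a polylogarithmic cost in treewidth, even though degrees are unbounded. A second sampling removes the exceptions. We arrive at a member of $\C_{\le q}$, to which the hypothesis applies (Section~\ref{sec:proof}).

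For Theorem~\ref{lower} we build, in Section~\ref{sec:lower}, a \emph{wire} that carries $m$ disjoint paths, of length about $m^{q-1}$ when $D\ge2$. Its $K_{q+1}$-free induced subgraphs carry fewer than $q$. We then connect an expander by wires.

\section{Preliminaries}

Graphs are finite and simple, logarithms are in base $2$, and $[m]:=\{1,\dots,m\}$. We abbreviate $\alpha(G[F])$ to $\alpha(F)$, and put $x(F):=\sum_{v\in F}x(v)$ for a function $x$ on the vertices. We write $A\lesssim B$ if $A\le C(\log 2n)^C B$, where $n$ bounds the order of the ambient graph and $C$ depends only on the class and on parameters declared fixed.

We use three standard facts on tree decompositions.

\begin{lemma}[Folklore]\label{folk}
Let $G$ be an $n$-vertex graph.
\begin{enumerate}
\item For nonnegative vertex weights of total at most $1$, every tree decomposition of $G$ has a bag $S$ such that each component of $G-S$ has weight at most $1/2$.
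\item If a balanced separator is chosen in every induced subgraph of $G$, then $G$ has a tree decomposition in which each bag is a union of $O(\log 2n)$ chosen separators.
\item Let $X$ be a graph and let $(B_x)_{x\in V(X)}$ be nonempty connected vertex sets of $G$ such that $B_x$ and $B_y$ meet or are joined by an edge whenever $xy\in E(X)$. If no vertex lies in more than $c$ of these sets, then $\tw(X)+1\le c(\tw(G)+1)$.
\end{enumerate}
\end{lemma}

An \emph{expander} is a graph whose vertex expansion is at least a suitable absolute constant. Cubic expanders exist for every large even order, and expanders have linear treewidth (see \cite[Lemmas~3.3 and~3.4]{Mun}). The next lemma is implicit in \cite[Corollary~5.3]{Mun}.

\begin{lemma}\label{poly}
Let $\C$ be a hereditary class whose bipartite members have strongly sublinear separators. Then $K_{t,t}\notin\C$ for some $t\ge2$, and the degeneracy of $G\in\C$ is bounded by a polynomial in $\omega(G)$.
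\end{lemma}

\begin{proof}
The bipartite members have bounded degeneracy~\cite{DN16}, which gives $t$. A graph of bounded clique number and large minimum degree has an induced bipartite subgraph of large minimum degree~\cite{KLST}. So the degeneracy on $\C$ is bounded by a function of $\omega$. In a hereditary class this function can be taken to be a polynomial (\cite{GH}; see \cite[Theorem~2.1]{Mun}).
\end{proof}

We also need the following results.

\begin{theorem}[Chekuri and Chuzhoy~\cite{CC}]\label{cc}
Every graph $G$ has a subgraph $G'$ of maximum degree at most $3$ with $\tw(G)+1\lesssim\tw(G')+1$.
\end{theorem}

\begin{theorem}[Karger and Stein~\cite{KS}]\label{karger}
If every cut of an edge-weighted multigraph on at most $n$ vertices has weight at least $c>0$, then for each integer $j\ge1$ there are at most $n^{2j}$ cuts of weight at most $jc$.
\end{theorem}

\begin{theorem}[Bourgain~\cite{Bou}; see~\cite{LLR}]\label{bourgain}
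For every metric $\rho$ on at most $n$ points there is a real $1$-Lipschitz function $f$ with $\sum_{u,v}\rho(u,v)\le O(\log 2n)\sum_{u,v}|f(u)-f(v)|$.
\end{theorem}

\section{Routings}\label{sec:routing}

A \emph{routing} in $G$ is a random path $P$, possibly with one vertex, whose first and last vertices are independent and have the same law $\mu$. The \emph{load} of a vertex is $\pi(v):=\mathbb P(v\in P)$, and the \emph{length} of the routing is $\ell:=\pi(V(G))\ge1$.

The first lemma is a version of the rounding theorems of Korchemna et al.~\cite{KLSSX} and of~\cite{CESL}. We prove the form we need by the line-embedding method of \cite{LLR,FHL}.

\begin{lemma}\label{dual}
Fix $t$. Let $\F$ be a family of vertex sets of $G$, each of independence number at most $t$, that includes all singletons. Then there are a real $k\ge1$, a routing with $\pi(F)\le1/k$ for all $F\in\F$, and a tree decomposition in which each bag is covered by $\lesssim k$ members of $\F$.
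\end{lemma}

\begin{proof}
Let $1/k$ be the minimum of $\max_{F\in\F}\pi(F)$ over all routings. It exists by compactness, and a constant one-vertex path shows that $k\ge1$. We claim that every nonempty $U\subseteq V(G)$ can be written as $A\cup B$, with $1\le|A|\le|B|$ and no edge between $A\setminus B$ and $B\setminus A$, so that $A\cap B$ is covered by $\lesssim k|A|/|U|$ members of $\F$.

We may assume that $G[U]$ is connected. The routings in $G[U]$ with $\mu$ uniform form a polytope. By the minimax theorem, there is a probability vector $(z_F)_{F\in\F}$ such that all of them satisfy $\sum_F z_F\pi(F)\ge1/k$. Add $1/n$ to $z_{\{v\}}$ for each $v$, and put $\lambda(v):=\sum_{F\ni v}z_F$. Then $\sum_Fz_F\le2$ and $1/n\le\lambda(v)\le2$.

Write $\lambda_{uv}:=(\lambda(u)+\lambda(v))/2$, and let $\rho$ be the metric of $G[U]$ with edge lengths $\lambda_{uv}$. Routing along shortest paths gives
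\[\sum_{u,v\in U}\bigl(\rho(u,v)+\lambda_{uv}\bigr)\ge|U|^2/k.\]
Take $f$ from Theorem~\ref{bourgain}, and let $I_v$ be the closed interval of length $\lambda(v)$ centered at $f(v)$. Adjacent vertices have intersecting intervals. For real $r$ put $A_r:=\{v:\min I_v\le r\}$, $B_r:=\{v:\max I_v\ge r\}$ and $S_r:=A_r\cap B_r$. No edge joins $A_r\setminus B_r$ to $B_r\setminus A_r$, and
\begin{equation}\label{eq:int}
\int|A_r||B_r|\,dr\ge\frac12\sum_{u,v\in U}\bigl(|f(u)-f(v)|+\lambda_{uv}\bigr)\gtrsim\frac{|U|^2}{k}.
\end{equation}

Split $U$ into the $O(\log 2n)$ sets $U_j:=\{v:2^{-j}\le\lambda(v)<2^{1-j}\}$. Give $F$ the weight $z_F\sum_j2^j$, summed over those $j$ for which $F\cap U_j$ meets $S_r$. This is a fractional cover of $S_r$. A maximal independent subset of $F\cap U_j$ has at most $t$ vertices and dominates $F\cap U_j$. Hence the intervals of $F\cap U_j$ cover a set of measure at most $6t2^{-j}$, and the total weight of the fractional cover integrates over $r$ to $O(\log 2n)$. The greedy algorithm turns it into a cover, losing a factor $1+\ln n$. Comparing with \eqref{eq:int}, we find $r$ with $A_r,B_r\neq\varnothing$ such that $S_r$ is covered by $\lesssim k|A_r||B_r|/|U|^2$ members of $\F$. This proves the claim.

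Given $U_0\subseteq V(G)$, start from $U=U_0$. While $|U|>2|U_0|/3$, apply the claim, set aside $A\cap B$, and replace $U$ by $U\setminus A$. The sets $A$ are disjoint and $|A\setminus B|\le|U_0|/2$. So the vertices set aside form a balanced separator of $G[U_0]$ covered by $\lesssim k$ members of $\F$. Now apply Lemma~\ref{folk}(ii).
\end{proof}

Next we bound a weighted form of degeneracy. The proof uses containers for cliques, in the manner of Kleitman and Winston~\cite{KW} and of~\cite{CESL}. Given a linear order on the vertices, $N^-[v]$ consists of $v$ and its earlier neighbors.

\begin{lemma}\label{order}
Let $\C$ and $t$ be as in Lemma~\ref{poly}, and let $G\in\C$. Let $x\colon V(G)\to\mathbb R_{\ge0}$ satisfy $x(F)\le1$ whenever $\alpha(F)<t$. Then $V(G)$ can be ordered so that $x(N^-[v])\lesssim1$ for all $v$. Moreover, $x(V(G))\lesssim\alpha(G)$.
\end{lemma}

\begin{proof}
Replacing $x$ by $(x+1/n)/2$, we may assume that $1/(2n)\le x\le1$. A set $U$ with $x(U)>2$ contains an independent set $I$ of size $t$. As $K_{t,t}\notin\C$, the common neighborhood of $I$ has independence number less than $t$, and hence weight at most $1$. So we can fix $v_U\in I$ with $x(U\cap N(v_U))\le(1-\frac1{2t})x(U)$.

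Given a clique $K$, start from $U=V(G)$ and repeat the following while $x(U)>2$. If $v_U\in K$, record $v_U$ and replace $U$ by $U\cap N(v_U)$; otherwise remove $v_U$ from $U$. Only $O(\log 2n)$ vertices are recorded. They determine the final set $U$, which contains all other vertices of $K$. Thus there are $2^{O(\log^2 2n)}$ possible final sets, each of weight at most $2$.

Let $R$ contain each vertex $v$ independently with probability $x(v)$. A given final set contains $j$ or more vertices of $R$ with probability at most $2^j/j!$. Hence, with probability at least $1-n^{-3}$, we have $\omega(G[R])=O(\log^2 2n)$, and then $G[R]$ is $d$-degenerate for a number $d\lesssim1$. For every nonempty $U$, taking the expected number of edges of $G[R\cap U]$ gives
\[\sum_{uv\in E(G[U])}x(u)x(v)\le d\,x(U)+1/n\le(d+2)x(U).\]
So some $v\in U$ has $x(N(v)\cap U)\le2d+4$. Repeatedly placing such a vertex last gives the order.

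Finally, repeatedly select the last remaining vertex $v$ and remove $N^-[v]$. The selected vertices are independent, so $x(V(G))\lesssim\alpha(G)$.
\end{proof}

The last lemma of this section draws an expander from a routing. Minimal connectors at the vertices of a cubic expander are used as in \cite[Lemma~3.5]{Mun}. A \emph{clique sequence} is a nonempty sequence of vertices that are pairwise equal or adjacent.

\begin{lemma}\label{sample}
There are absolute constants $\delta,h_0>0$ with the following property. Let $G$ have a routing of length $\ell$, let $h\ge h_0$, and let $\mathcal B$ be a finite set of clique sequences with
\begin{equation}\label{eq:budget}
\sum_{(v_1,\dots,v_j)\in\mathcal B}\ \prod_{i=1}^j h\pi(v_i)\le\delta h.
\end{equation}
Then there are a graph $\Gamma$ and a map $\varphi\colon V(\Gamma)\to V(G)$ such that:
\begin{enumerate}
\item $\Gamma$ is $K_4$-free, has maximum degree at most $6$, and has at most $h$ triangles;
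\item $|V(\Gamma)|\le3h\ell$ and $\tw(\Gamma)\ge\delta h$;
\item adjacent vertices have equal or adjacent images;
\item no sequence of distinct, pairwise nonadjacent vertices of $\Gamma$ is mapped to a member of $\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cubic expander $X$ of order between $h/10$ and $h/5$. Subdivide each edge twice to obtain $X'$, which has at most $h$ edges. Give each vertex $a$ of $X'$ an independent terminal $\tau_a$ of law $\mu$. Then, independently for each edge $e=ab$ (oriented arbitrarily), draw a path $P_e$ from the routing conditioned on going from $\tau_a$ to $\tau_b$. Each $P_e$ has the law of the routing, and the paths of any matching of $X'$ are mutually independent.

Let $\Gamma_0$ have the vertices $(e,v)$ with $v\in P_e$. Join distinct vertices $(e,v)$ and $(f,w)$ if $e$ and $f$ have a common end (allowing $e=f$) and $v,w$ are equal or adjacent. If a sequence in $\Gamma_0$ violates (iv) for the map $\varphi(e,v):=v$, then its first coordinates are pairwise disjoint edges. By \eqref{eq:budget}, the expected number of violating sequences is at most $\delta h$. The expected order of $\Gamma_0$ is at most $h\ell$. By Markov's inequality, we may fix an outcome with at most $3\delta h$ violating sequences and at most $3h\ell$ vertices.

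For $x\in V(X)$, let $T_x$ be the set of vertices $(e,v)$ with $e$ incident to $x$. For $xy\in E(X)$, let $T_{xy}$ be the set of those with $e$ the middle edge of the subdivided edge $xy$. These sets are connected and partition $V(\Gamma_0)$. Two of them are joined by an edge exactly when they have the form $T_x,T_{xy}$.

Inside $T_{xy}$ take a shortest path $Q_{xy}$ from a vertex $z_{xy}$ with a neighbor in $T_x$ to a vertex $z_{yx}$ with a neighbor in $T_y$. Only $z_{xy}$ has neighbors in $T_x$, and only $z_{yx}$ has neighbors in $T_y$. Let $Z_x$ consist of the three vertices $z_{xy}$, and let $W_x$ be a minimal connected set with $Z_x\subseteq W_x\subseteq T_x\cup Z_x$. By minimality, each vertex of a block of $\Gamma_0[W_x]$ lies in $Z_x$ or separates a vertex of $Z_x$ from the rest of that block. Blocks therefore have at most three vertices, and $\Gamma_0[W_x]$ is a tree with at most three leaves or a triangle with a pendant path (possibly trivial) at each vertex.

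Let $\Gamma_1$ be induced by all the sets $W_x$ and paths $Q_{xy}$. Every clique of $\Gamma_1$ lies in a single $W_x$ or $Q_{xy}$, and every vertex has at most three neighbors in each $W_x$. It follows that $\Gamma_1$ satisfies (i). Apply Lemma~\ref{folk}(iii), with $c=2$, to the sets $W_x\cup\bigcup_yV(Q_{xy})$. For suitable $\delta$ and $h_0$ this gives $\tw(\Gamma_1)\ge4\delta h$. Deleting one vertex from each violating sequence in $\Gamma_1$ leaves the required graph $\Gamma$.
\end{proof}

\section{The induced cleaning lemma}\label{sec:clean}

Korhonen~\cite{Kor} sparsifies a graph of bounded degree by contracting small connected sets, applying Theorem~\ref{cc}, and undoing the contractions; see also~\cite{BHKM}. The sets we must handle have unbounded size, and contracting them may destroy the treewidth. We therefore contract a whole set only when it carries little load. In each other set we delete one of two dominating vertices at random. We analyze the deletions by counting cuts, an idea that Chekuri and Chuzhoy~\cite{CC} use to pass from degree four to degree three.

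\begin{lemma}\label{clean}
Let $H$ have at most $n$ vertices. Let $R_1,\dots,R_r$ be disjoint vertex sets, and let $a_i,b_i\in R_i$ be distinct vertices, each adjacent to all other vertices of $R_i$. Then $H$ has an induced subgraph $H'$ with $\tw(H)+1\lesssim\tw(H')+1$ such that $|R_i\cap V(H')|\le3$ whenever $H'$ contains both $a_i$ and $b_i$.
\end{lemma}

\begin{proof}
Lemma~\ref{dual}, applied to the singletons, gives a routing with all loads at most $1/k$, where $\tw(H)+1\lesssim k$. Let $T:=C_0\log 2n$, with $C_0$ a large absolute constant.

We grow sets $C_i\subseteq R_i$, starting from $C_i=\{a_i,b_i\}$. Let $H^+$ denote $H$ with every $C_i$ turned into a clique. At the start, and whenever $H^+$ changes, replace each path of the routing by an induced path of $H^+$ with the same ends, using a subset of its vertices. This increases no load. As long as some $i$ has $C_i\ne R_i$ and $\pi(C_i)\le T/k$, add one vertex of $R_i$ to $C_i$.

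At the end, $\pi(C_i)\le(T+1)/k$ for all $i$. Call $i$ \emph{light} if $C_i=R_i$. Otherwise call $i$, the set $C_i$ and its vertices \emph{heavy}. An induced path has at most two vertices in a clique, so
\begin{equation}\label{eq:heavy}
\mathbb P(P\text{ meets }C_i)>T/(2k)\quad\text{for every heavy }i.
\end{equation}
Let $Y$ consist of one of $a_i,b_i$ for each heavy $i$. Every set $C_i\setminus Y$ is connected in $H$. Let $J_Y$ arise from $H-Y$ by contracting all these sets, light and heavy. A walk in $H^+$ that avoids $Y$ projects to a walk in $J_Y$.

\medskip\noindent\emph{Claim. Some choice of $Y$ gives $\tw(J_Y)+1=\Omega(k/T)$.}\medskip

Suppose first that $P$ meets a heavy set with probability at most $1/4$. Take any $Y$ and any tree decomposition of $J_Y$. Let $S$ be a bag given by Lemma~\ref{folk}(i) for the weights induced by $\mu$. The ends of $P$ project into the same component of $J_Y-S$ with probability at most $1/2$. So, with probability at least $1/4$, the path $P$ avoids $Y$ and its projection meets $S$. This gives $|S|(T+1)/k\ge1/4$, as required.

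Suppose now that $P$ meets a heavy set with probability more than $1/4$. We extend $P$ at both ends to heavy vertices. Independently draw two routing paths $P',P''$ conditioned on meeting a heavy set, and stop each at its first heavy vertex. Join the first vertex of $P'$ to the first vertex of $P$, and the last vertex of $P$ to the first vertex of $P''$, by routing paths conditioned on these ends. The five paths form a walk $Q$ in $H^+$. Each of the four new paths contains a vertex $v$ with probability at most $4\pi(v)$, so $Q$ visits $v$ at most $17\pi(v)$ times in expectation. The ends of $Q$ lie in heavy sets whose indices are independent and have the same law $\nu$. Note that $\nu(i)\le17(T+1)/k$.

A \emph{link} is a walk whose ends lie in different heavy sets and whose interior has no heavy vertex. Its \emph{weight} is $k$ times its expected number of occurrences as a subwalk of $Q$. Each visit of $Q$ to a vertex belongs to at most two such occurrences. Hence
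\begin{equation}\label{eq:link}
\text{the links containing $v$ have total weight at most }34k\pi(v)\le34.
\end{equation}
Regard the links as the edges of a weighted multigraph on the heavy indices. For a nonempty proper set $I$ of heavy indices, let $c(I)$ be the weight of the cut it defines. Considering the ends of $Q$, we get
\begin{equation}\label{eq:cut}
c(I)\ge2k\,\nu(I)(1-\nu(I)).
\end{equation}
By \eqref{eq:heavy}, the walk $Q$ starts outside $I$ and visits $I$ with probability at least $T/(2k)-\nu(I)$. If $\nu(I)\le1/2$, we therefore have both $c(I)\ge k\nu(I)$ and $c(I)\ge T/2-k\nu(I)$. By symmetry, every cut has weight at least $T/4$.

Choose the elements of $Y$ independently and uniformly. A link \emph{survives} if it avoids $Y$, which has probability at least $1/4$. Fix a cut of weight $c$, and let $c_i$ be the weight of its links with an end in $\{a_i,b_i\}$. Changing the $i$th choice changes the surviving weight of the cut by at most $c_i$. We have $\sum_ic_i\le2c$, and $c_i\le68$ by \eqref{eq:link}. By McDiarmid's bounded differences inequality, the surviving weight is less than $c/8$ with probability at most
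\[\exp\Bigl(-\frac{2(c/8)^2}{\sum_ic_i^2}\Bigr)\le e^{-c/4352}.\]
For $j\ge1$, Theorem~\ref{karger} allows at most $n^{2j+2}$ cuts with weight in $[jT/4,(j+1)T/4)$. For large $C_0$ we have $\sum_{j\ge1}n^{2j+2}e^{-jT/17408}<1$. We can thus fix $Y$ so that at least an eighth of the weight of every cut survives.

Take any tree decomposition of $J_Y$, and a bag $S$ given by Lemma~\ref{folk}(i) for $\nu$. If $\nu(S)\ge1/4$, then $|S|\ge k/(68(T+1))$. Otherwise some union of components of $J_Y-S$ has $\nu$-weight in $[1/4,3/4]$. Let $I$ be the set of heavy indices in this union. By \eqref{eq:cut}, the surviving links of its cut have weight at least $3k/64$, and all their projections meet $S$. By \eqref{eq:link}, $34(T+1)|S|\ge3k/64$. This proves the claim.

\medskip
By Theorem~\ref{cc}, $J_Y$ has a spanning subgraph $J$ of maximum degree at most $3$ with $k\lesssim\tw(J)+1$. Represent each edge of $J$ by an edge of $H-Y$. For each light $i$, keep the at most three vertices of $R_i$ that are ends of representing edges; if neither $a_i$ nor $b_i$ is among them, keep $a_i$ too. Also keep every vertex of $H-Y$ outside the light sets. The kept part of each light set is connected, so the kept vertices induce a graph $H'$ with $J$ as a minor. If $H'$ contains both $a_i$ and $b_i$, then $i$ is light and at most three vertices of $R_i$ were kept.
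\end{proof}

We use the lemma in the following form.

\begin{corollary}\label{special}
Fix $d$. Let the vertices of $H$ be ordered so that each has at most $d$ earlier neighbors, and let $H^\circ$ be a spanning subgraph of maximum degree at most $d$. Call a $4$-clique of $H$ \emph{special} if it can be partitioned into two cliques $A,B$ of $H^\circ$ such that $|A|\ge2$ and $B$ contains its last vertex. Then $H$ has an induced subgraph $H'$ that contains no special clique and satisfies $\tw(H)+1\lesssim\tw(H')+1$.
\end{corollary}

\begin{proof}
Greedily color the vertices with $d^2+d+1$ colors so that two vertices differ in color whenever they are adjacent in $H$ or within distance two in $H^\circ$. Two cliques of $H^\circ$ with the same set of colors are then equal or disjoint. For each $B$, number the at most $2^d$ sets $A$ for which $(A,B)$ is a partition as in the statement. The \emph{type} of $(A,B)$ consists of this number, the color set of $A$ and the color set of $B$. There are $O(1)$ types.

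Fix a type. Its two color sets are disjoint, and each $B$ occurs with only one $A$. Let $R_A$ be the union of $A$ and all sets $B$ occurring with it. The sets $R_A$ are disjoint, and each vertex of $A$ is adjacent to all other vertices of $R_A$. Lemma~\ref{clean}, applied with two vertices from each $A$, destroys all special cliques of this type. We treat the types in turn, each time using only the special cliques still present.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

Fix $q$, $D$ and $\C$ as in Theorem~\ref{main}. Lemma~\ref{poly} applies to $\C$. It provides $t$ and shows that $s$ exists. Let $\delta$ and $h_0$ be as in Lemma~\ref{sample}. All three bounds come from the following statement, which says that a thinly spread routing is long.

\begin{theorem}\label{long}
Let $G\in\C$ have a routing of length $\ell$. Let $k>0$ and $Z\subseteq V(G)$ be such that $\pi(Z)\le\delta/2$, and $\pi(F)\le1/k$ for all $F\subseteq V(G)\setminus Z$ with $\alpha(F)<t$. Then $k\lesssim\ell^{D^*-1}$.
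\end{theorem}

\begin{proof}
By Lemma~\ref{order}, $G-Z$ has an order with $\pi(N^-[v])\le\Lambda/k$ for all $v$, where $1\le\Lambda\lesssim1$. Set
\[h:=\frac k\Lambda\Bigl(\frac{\delta}{2\ell}\Bigr)^{1/(q-1)}.\]
It suffices to show that $h\lesssim\ell^{D-1}$. In particular, we may assume that $h\ge h_0$.

\medskip\noindent\emph{First sampling.}
Let $\mathcal B$ consist of the one-term sequences from $Z$ and the clique sequences $(v_1,\dots,v_q)$ of $G-Z$ with all terms in $N^-[v_q]$. The sum in \eqref{eq:budget} is at most
\[\delta h/2+h\ell(h\Lambda/k)^{q-1}=\delta h.\]
Take $\Gamma$ and $\varphi$ from Lemma~\ref{sample}, and let $H$ be induced in $G$ by the image of $\varphi$. Then $H$ avoids $Z$, has at most $3h\ell$ vertices, and
\begin{equation}\label{eq:lift}
\alpha\bigl(\Gamma[\varphi^{-1}(K)]\bigr)<q\quad\text{for every clique $K$ of $H$.}
\end{equation}
As $\Gamma$ is $7$-colorable, $|\varphi^{-1}(K)|<7q$. Thus $\omega(H)<7q$, and $H$ has bounded degeneracy by Lemma~\ref{poly}. The fibers of $\varphi$ also have size less than $7q$, so $\tw(H)+1=\Omega(h)$ by Lemma~\ref{folk}(iii). The edges of $H$ that are images of edges of $\Gamma$ form a spanning subgraph $H^\circ$ of maximum degree at most $42q$.

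\medskip\noindent\emph{Cleaning.}
From now on use a degeneracy order of $H$. Corollary~\ref{special} gives an induced subgraph $H_1$ with no special clique and with $h\lesssim\tw(H_1)+1$. We show that $H_1$ has only $O(h)$ cliques of size $q+1$.

Let $K$ be one, and choose a preimage of each of its vertices. Let $\Gamma_K$ be the subgraph of $\Gamma$ induced by these $q+1$ preimages. By \eqref{eq:lift}, no single vertex meets all edges of $\Gamma_K$. Nor does $\Gamma_K$ have two disjoint edges, since their images would form a special clique. Hence $\Gamma_K$ contains a triangle. The image of this triangle contains the last vertex of $K$, as otherwise it would form a special clique with that vertex. Since $\Gamma$ has at most $h$ triangles, there are at most $3h$ choices for the last vertex of $K$. There are then $O(1)$ choices for the others.

\medskip\noindent\emph{Second sampling.}
By Lemma~\ref{dual}, $H_1$ has a routing with all loads at most $1/k_1$, where $h\lesssim k_1$. Decreasing $k_1$, we may assume that $k_1\le h$. Put $h_1:=\varepsilon k_1^2/h$ for a small constant $\varepsilon\le1/2$. Since $h\lesssim h_1$, we are done unless $h_1\ge\max\{h_0,2/\delta\}$.

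Let $\mathcal B_1$ consist of the pairs of distinct vertices lying in a common $(q+1)$-clique of $H_1$, and the constant sequences of length $j:=\lceil\log 2n\rceil$. With $h_1$ in place of $h$, the sum in \eqref{eq:budget} is at most
\[O(h)(h_1/k_1)^2+n2^{-j}\le O(\varepsilon)h_1+1\le\delta h_1.\]
Take $\Gamma'$ and $\varphi'$ from Lemma~\ref{sample}, and let $H_2$ be induced in $H_1$ by the image of $\varphi'$. The fibers of $\varphi'$ have size less than $7j$, so $h\lesssim\tw(H_2)+1$. Preimages of the vertices of a $(q+1)$-clique of $H_2$ would be pairwise adjacent, whereas $\Gamma'$ is $K_4$-free. Therefore $H_2\in\C_{\le q}$. The hypothesis on this slice and Lemma~\ref{folk}(ii) give
\[h\lesssim\tw(H_2)+1\lesssim|V(H_2)|^{1-1/D}\le(3h\ell)^{1-1/D},\]
and so $h\lesssim\ell^{D-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each part we apply Lemma~\ref{dual} to a suitable family $\F$ and bound the resulting $k$. By Lemma~\ref{folk}(i), every tree decomposition has a bag that is a balanced separator.

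(i) Let $\F$ consist of the sets of independence number less than $t$. Lemma~\ref{order}, with $x=k\pi$, gives $k\ell\lesssim\alpha(G)$. Theorem~\ref{long}, with $Z=\varnothing$, gives $k\lesssim(\alpha(G)/k)^{D^*-1}$. Hence $\tin(G)\lesssim k\lesssim\alpha(G)^{1-1/D^*}$.

(ii) Let $\F$ consist of the singletons, so that $\ell\le n/k$. A set of independence number less than $t$ has fewer than $t\chi(G)$ vertices. Theorem~\ref{long} gives $k/(t\chi(G))\lesssim(n/k)^{D^*-1}$. Hence $\tw(G)\lesssim k\lesssim\chi(G)^{1/D^*}n^{1-1/D^*}$.

(iii) Let $\F$ consist of the cliques; again $\ell\le n/k$. Let $Z:=\{v:\pi(v)<\delta/(2n)\}$. Consider a set $F$ disjoint from $Z$ with $\alpha(F)<t$. Split it into the sets
\[F_j:=\{v\in F:2^{-j}<k\pi(v)\le2^{1-j}\},\qquad j\ge1,\quad 2^j=O(n/k).\]
A clique in $F_j$ has fewer than $2^j$ vertices, so $|F_j|\le t\chi(G[F_j])=O(2^{js})$. Summing over $j$ gives $k\pi(F)\lesssim(n/k)^{s-1}$. By Theorem~\ref{long}, $k\lesssim(n/k)^{D^*+s-2}$, that is, $k\lesssim n^{1-1/(D^*+s-1)}$. A balanced separator covered by $\lesssim k$ cliques can be partitioned into $\lesssim k$ cliques, each of which adds at most $\log(n+1)$ to the weight.
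\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
Assume (i). Theorem~\ref{main} applies with every $q\ge3$ and every $D>1/(1-\gamma)$, so $D^*$ can be made arbitrarily close to $1/(1-\gamma)$. This gives (ii)--(v) and the final assertion.

Conversely, each of (ii) and (iii) implies (i), and (iv) implies (v). Assume (v). Every vertex set $S$ satisfies $|S|\le\chi(G)\alpha(S)$, so the bipartite members have strongly sublinear separators. By Lemma~\ref{poly}, $\chi$ is bounded on each slice. The same inequality now gives (i).
\end{proof}

\section{Sharpness of the exponents}\label{sec:lower}

We begin with Theorem~\ref{lower}. The construction nests graphs like those of Pohoata~\cite{Poh} and Davies~\cite{Dav} along a tree. As in the layered wheels of~\cite{CT}, a bound on the clique number limits the number of ancestors that can be present.

Let $q,D,\kappa$ be as in Theorem~\ref{lower}, let $m$ be a large even integer, and set
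\[L:=\lceil m^{\kappa-1}\rceil,\qquad M:=\lceil(qm)^\kappa\rceil,\qquad\ell:=m^{q-2}M.\]
Since $\kappa(D-1)\ge1$, we have $\ell^{D-1}\ge M^{D-1}\ge qm$.

The \emph{wire} $W$ starts from $m$ disjoint paths of equal length, called \emph{lanes}. A \emph{column} consists of the $m$ vertices at one position. List the words over $[m]$ of length at most $q-1$ in lexicographic order, with each word preceding its extensions. In this order, assign to each word $u$ a \emph{block} $B_u$: one column if $|u|\le q-2$, and two consecutive columns if $|u|=q-1$. Between consecutive blocks leave $L$ columns if both blocks have two columns, and $M$ columns otherwise. Leave $\ell$ columns before the first block and after the last. In total there are $\Theta_{q,D}(\ell)$ columns.

For $|u|\le q-2$, call the vertex of $B_u$ on lane $i$ the \emph{hub} $z_{ui}$. Complete the wire by joining each hub $z_v$ to all vertices of all blocks $B_w$ such that $v$ is a prefix of $w$, including $w=v$.

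Two hubs are adjacent exactly when one word is a proper prefix of the other. A clique thus has at most $q-1$ hubs and at most two other vertices, so $\omega(W)\le q+1$.

\begin{lemma}\label{wire}
Let $H$ be an induced subgraph of $W$ with $h$ vertices. The following hold, with absolute implied constants.
\begin{enumerate}
\item If $\omega(H)\le q$, then some set of at most $\omega(H)$ vertices meets every path of $H$ from the first column to the last.
\item $\tw(W)=O(qm)$.
\item $\tw(H)=O(\omega(H)+h^{1-1/D})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start with the empty word $u$. While $|u|\le q-2$ and $H$ meets $B_u$, take the largest $i$ with $z_{ui}\in V(H)$, select this hub, and replace $u$ by $ui$. The selected hubs form a clique $S$. Consider the final word $u$ and a hub $z_{vi}$ of $H-S$. Then $v\ne u$, by the stopping rule. If $v$ is a proper prefix of $u$, then $v$ and all words beginning with $vi$ precede $u$, because we always took the largest index. If $v$ is not a prefix of $u$, the words beginning with $v$ form an interval that misses $u$. In both cases, $z_{vi}$ and all blocks joined to it lie strictly on one side of $B_u$.

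A path in $H-S$ from the first column to the last must therefore traverse $B_u$ along a lane. If $|u|\le q-2$, then $H$ misses $B_u$. If $|u|=q-1$, a lane edge of $H$ inside $B_u$ would form a $K_{q+1}$ with $S$. So there is no such path.

(ii) For $|u|\le q-2$, let $I_u$ be the interval of columns spanned by the blocks whose words begin with $u$. A column lies in at most $q-1$ of these intervals. For each column $c$, form a bag from $c$, the next column if any, and all $B_u$ with $c\in I_u$. These bags form a path decomposition, and each has at most $(q+1)m$ vertices.

(iii) If $h\ge M^D$, then $h^{1-1/D}\ge qm$ and (ii) applies. Suppose that $h<M^D$. Consider the lane segments in the gaps of $M$ columns and in the two end gaps. Delete one vertex from each such segment that lies wholly in $H$. This costs at most $h/M\le h^{1-1/D}$ vertices. What is left of the segments consists of pendant or isolated paths, which we may discard.

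For $|u|=q-2$, let $\Pi_u$ be the part of $H$ in $B_u$ and in the columns from $B_{u1}$ to $B_{um}$. The remaining graph consists of the graphs $\Pi_u$, with no edges between them, and hubs $z_v$ with $|v|\le q-2$. Such a hub has neighbors in $\Pi_u$ only if $v$ is a prefix of $u$. The hubs of the prefixes of one word form a clique. Decomposing along the tree of words, we get treewidth at most $\omega(H)+\max_u\tw(\Pi_u)+1$.

Deleting $B_u$ from $\Pi_u$ leaves disjoint paths, so $\tw(\Pi_u)\le m+1$. Alternatively, put $p:=\lceil\sqrt{hL}\rceil$ and delete every $p$th column from $B_{u1}$ to $B_{um}$. For some offset this removes at most $\sqrt{h/L}$ vertices of $\Pi_u$. Each remaining component has at most $p/L+2$ hubs, and deleting those leaves paths. Hence $\tw(\Pi_u)=O(1+y)$, where $y:=\min\{m,\sqrt{h/L}\}$. Finally $h\ge y^2L\ge y^{1+\kappa}$, so $y\le h^{1/(1+\kappa)}\le h^{1-1/D}$.
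\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $N$ be the least even integer with $N\ge\ell^{D-1}$. Take cubic expanders $X$ of order $N$ and $X'$ with vertex set $[m]$. The spectral gap of the Laplacian of the Cartesian product $X\mathbin\square X'$ is the smaller of those of its factors. By Cheeger's inequalities the product is an expander, and so it has treewidth $\Omega(Nm)$.

Subdivide $\ell$ times each edge inside a copy $\{x\}\times X'$. For each $xy\in E(X)$, replace the $m$ edges $(x,i)(y,i)$ by a new wire, joining $(x,i)$ to the first vertex of lane $i$ and $(y,i)$ to the last. Call the result $G$. It has $n=\Theta(Nm\ell)=\Theta(\ell^{D_*})$ vertices, because $\ell=\Theta(m^{q-2+\kappa})$. It contains a subdivision of $X\mathbin\square X'$, so
\[\tw(G)=\Omega(Nm)=\Omega(n^{1-1/D_*}).\]
Also $\omega(G)\le q+1$. Listing the hubs first, by increasing word length, shows that $G$ is $(q+5)$-degenerate.

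Let $H$ be an induced subgraph of $G$ with $h$ vertices and $\omega(H)\le q$. We claim that, with an absolute implied constant,
\begin{equation}\label{eq:small}
\tw(H)=O\bigl(\omega(H)\,h^{1-1/D}\bigr).
\end{equation}
Suppose that $h\le\ell^D$. Consider the $\ell$-vertex paths that subdivide an edge or form the end of a lane, and delete one vertex from each of them that lies wholly in $H$. This costs at most $h/\ell\le h^{1-1/D}$ vertices. Each remaining component is a tree or lies in a wire, and Lemma~\ref{wire}(iii) applies.

Suppose that $h>\ell^D$, so that $qm\le N=O(h^{1-1/D})$. By Lemma~\ref{wire}(i), deleting $3N\omega(H)/2$ vertices cuts all wires. Each remaining component meets at most one set $\{x\}\times[m]$. Deleting that set leaves paths and subgraphs of wires, so the component has treewidth $O(qm)$ by Lemma~\ref{wire}(ii). This proves \eqref{eq:small}.

Let $\C$ be the hereditary closure of these graphs $G$, as $m$ varies. By \eqref{eq:small}, $\C_{\le q}$ has the required separators. Dvo\v r\'ak and Norin~\cite{DN19} proved that every graph $G$ has an induced subgraph $G'$ with $\sep(G')\ge\tw(G)/15$. These subgraphs give the lower bound.
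\end{proof}

\begin{remark}\label{slow}
Let $\gamma=1-1/D\in(0,1)$, and let $\varepsilon(n)\to0$ arbitrarily slowly. For each $q\ge3$, take one graph $G_q$ as above, with $m$ so large that $\tin(G_q)\ge\tw(G_q)/(q+6)\ge n^{\gamma+\varepsilon(n)}$. In the hereditary closure of these graphs, every slice has separators of size $O(n^\gamma)$, since \eqref{eq:small} covers all but finitely many of its members. So the $o(1)$ in Corollary~\ref{equiv}(iv) admits no general rate, even when (i) holds without it.
\end{remark}

Finally, clique-based separators do require the additional term $s-1$.

\begin{proposition}\label{cliquelower}
Let $D>1$, $s>1$ and $\varepsilon>0$. There is a hereditary class with $\chi=O(\omega^s)$ and $\tin=O(n^{1-1/D})$ that does not have clique-based separators of size $O(n^{1-1/(D+s-1)-\varepsilon})$.
\end{proposition}

\begin{proof}
Let $\ell$ be a large integer, $r:=\lceil\ell^{s-1}\rceil$ and $b:=r\ell$. Let $B$ be a random graph on $b$ vertices in which each pair is independently a nonedge with probability $p:=\ell^{-1-\varepsilon}$. With high probability, $\omega(B)=O(\ell^{1+\varepsilon}\log\ell)$ and any two vertices have at least $b/2$ common neighbors. For a large integer constant $C$, also with high probability, every set of $u\le\ell$ vertices spans at most $Cu$ nonedges. Indeed, the expected number of exceptions of size $u$ is at most $b^u(eup)^{Cu}\le\ell^{-u}$.

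Fix such a $B$. By Tur\'an's theorem, every induced subgraph $J$ of $B$ has $\omega(J)=\Omega(\min\{|V(J)|,\ell\})$. Hence $\alpha(B)=O(1)$ and $|V(J)|=O(\omega(J)^s)$. Partition $V(B)$ into $r$ parts of size $\ell$.

Take a cubic expander $X$ of order $N=\Theta(\ell^{D-1})$ and a copy $B_x$ of $B$ for each $x\in V(X)$. For each $xy\in E(X)$ and $i\in[r]$, add an $\ell$-vertex path. Join its first vertex to all of part $i$ of $B_x$, and its last vertex to all of part $i$ of $B_y$. The resulting graph $G$ has $n=\Theta(Nb)=\Theta(\ell^{D+s-1})$ vertices. Our class is the hereditary closure of these graphs.

An induced subgraph $H$ of $G$ with $h$ vertices has $\chi(H)\le2+\max_x|V(H)\cap V(B_x)|=O(\omega(H)^s)$. Putting all copies of $B$ into every bag shows that $\tin(H)=O(N)$. Cutting the at most $h/\ell$ added paths that lie wholly in $H$ leaves components that meet at most one copy each, so $\tin(H)=O(1+h/\ell)$. The smaller of the two bounds is $O(h^{1-1/D})$.

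By Lemma~\ref{dual}, $X$ has a routing with loads $\lesssim1/N$. Lift it to $G$ as follows. Start and end at independent uniform vertices of the first and last copies. For each edge use a uniformly random added path, entering and leaving it through uniform vertices of the two parts. Inside a copy, join the entry and exit vertices, if distinct, through a uniformly random common neighbor. The loads are $\lesssim1/(Nb)$ in the copies and $\lesssim1/(Nr)$ on the added paths. So every clique has load $\lesssim\ell^{1+\varepsilon}/n$.

By Lemma~\ref{folk}(i), every tree decomposition of $G$ has a bag that the routing meets with probability at least $1/2$. Covering this bag takes $\gtrsim n/\ell^{1+\varepsilon}$ cliques. By Lemma~\ref{folk}(ii), $G$ has an induced subgraph all of whose clique-based separators have size $\gtrsim n^{1-(1+\varepsilon)/(D+s-1)}$. As $D+s-1>1$, the result follows.
\end{proof}

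\section{Concluding remarks}

Theorems~\ref{main} and~\ref{lower} determine the exponent that one slice forces on a whole class whenever $D\ge2$, that is, for separator bounds of order at least $\sqrt n$. For $1<D<2$ we have only shown that the best possible value lies between $D_*$ and $D^*$, and we leave its exact determination open.

In Theorem~\ref{main}(iii), the terms $1/(q-1)$ and $s-1$ are each necessary in the sense of Section~\ref{sec:lower}. We do not know whether a single class can require their sum when $s>1$. We have also made no attempt to optimize the polylogarithmic factors.

\end{document}
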